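\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\JKN}{\mathcal{J}_{KN}}
\newcommand{\LKN}{\mathfrak{L}_{KN}}
\newcommand{\ovs}{\mathfrak{ovs}}
\newcommand{\Der}{\textup{\bf Der}}
\newcommand{\half}{\tfrac12}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Superalgebras of Krichever-Novikov type]
{Superalgebras of Krichever-Novikov type:
a short proof of the theorem of Leidwanger and Morier-Genoud}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A punctured Riemann surface carries a Lie superalgebra and a Jordan superalgebra
with the same odd part. Leidwanger and Morier-Genoud showed that the first is both the
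adjoint superalgebra and the superalgebra of derivations of the second.
We give a short global proof, valid for every genus, every nonempty finite set of
punctures and every theta characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The Lie algebras of meromorphic vector fields studied by Krichever and Novikov
\cite{KN} in 1987 are analogues of the Witt algebra in higher genus.
Adding half-densities to the vector fields gives a Lie superalgebra $\LKN$.
In 2011, Leidwanger and Morier-Genoud \cite{LMG} added them to the functions instead,
and obtained a Jordan superalgebra $\JKN$, which is a \textit{Lie antialgebra} in the
sense of Ovsienko \cite{Ovs}. Their main result, Theorem~\ref{main} below, recovers
$\LKN$ from $\JKN$ in two ways: as its adjoint Lie superalgebra, and as its superalgebra
of derivations. The sphere with two punctures had been treated in \cite{Ovs}.
For later work on these algebras, see \cite{Kre}, \cite{Sch}.

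The only earlier proof that we know is the one in \cite{LMG}. For each parity, it finds
the value of a derivation on $(dz)^{-1/2}$ by a computation in a coordinate, and then
reconstructs the derivation from this value. It treats $(dz)^{-1/2}$ as a generator of
the module of half-densities, although such a generator may exist only locally
(Remark~\ref{torus}).

In this note, these computations are replaced by two observations
(Lemma~\ref{rigid}). An odd derivation that kills $1$ is zero, because the even and odd
parts of $\JKN$ are distinct eigenspaces of multiplication by $1$. An even derivation
that kills the functions is zero, as one sees by evaluating it on a single product.
The adjoint superalgebra is identified with $\LKN$ by multiplying half-densities.
No generator and no localization are needed.

Several ingredients come from earlier work. The derivations that we use, and the idea of
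recognizing them by their values on functions, are in \cite{Ovs}, \cite{LMG}.
For a free odd part, the multiplication map appears in \cite[Section~4.1]{LMG}.
The eigenvalue argument is the usual Peirce decomposition of Jordan theory.
For unital superalgebras of vector type with a free odd part, Barreiro, Elduque and
Mart\'{\i}nez \cite[Proposition~3.1]{BEM} show, by computing with a generator, that an
even derivation is determined by its restriction to the even part. Identity
\eqref{key} occurs there as a formula for inner derivations.

Section~\ref{prelim} contains the definitions and two classical facts about curves, with
their proofs. The theorem is proved in Section~\ref{geom}.

\section{Preliminary}\label{prelim}

The ground field is $\C$, and $\bar x$ is the parity of a homogeneous element $x$.
A homogeneous linear map $D$ is a \textit{derivation} of a superalgebra $(\Ac,\circ)$ if
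$$
D(x\circ y)=D(x)\circ y+(-1)^{\bar D\bar x}\,x\circ D(y).
$$
These maps span a Lie superalgebra $\Der(\Ac)$, with
$[D,E]=DE-(-1)^{\bar D\bar E}ED$.

\subsection{Lie antialgebras}\label{anti}
A supercommutative superalgebra $\Ac=\Ac_0\oplus\Ac_1$ is a \textit{Lie antialgebra} if
$\Ac_0$ is associative and, for all even $a,b$ and odd $\vp,\psi,\chi$,
\begin{enumerate}
\item[(LA1)] $a\circ(b\circ\vp)=\half\,(a\circ b)\circ\vp$,
\item[(LA2)] $a\circ(\vp\circ\psi)=(a\circ\vp)\circ\psi+\vp\circ(a\circ\psi)$,
\item[(LA3)] $\vp\circ(\psi\circ\chi)+\psi\circ(\chi\circ\vp)+\chi\circ(\vp\circ\psi)=0$.
\end{enumerate}
For odd $\vp$, the map $R_\vp(x)=x\circ\vp$ is then an odd derivation: the three axioms
give the derivation rule on a product with zero, one and two odd factors, respectively.

\medskip
\noindent
\textbf{Adjoint Lie superalgebra.}
The Lie superalgebra $\ovs(\Ac)$ of \cite{Ovs}, \cite{LMG0} has odd part $\Ac_1$.
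Its even part is spanned by bilinear symbols $\vp\odot\psi$, with $\vp,\psi\in\Ac_1$,
subject to
$$
\vp\odot\psi=\psi\odot\vp,\qquad
(a\circ\vp)\odot\psi=\vp\odot(a\circ\psi)\quad(a\in\Ac_0).
$$
Its bracket is
\begin{equation}\label{ovs}
\begin{aligned}
{}[\vp,\psi]&=\vp\odot\psi,\\
[\vp\odot\psi,\chi]&=\vp\circ(\psi\circ\chi)+\psi\circ(\vp\circ\chi),\\
[\vp\odot\psi,\chi\odot\omega]&=
2\big(\vp\circ(\psi\circ\chi)\big)\odot\omega
+2\big(\psi\circ(\vp\circ\omega)\big)\odot\chi .
\end{aligned}
\end{equation}

\subsection{Tensor densities}
Fix a compact connected Riemann surface $\Sigma$ of genus $g$, punctures
$P_1,\dots,P_N$ with $N\geq1$, and a theta characteristic $S$, that is, a square root of
the canonical bundle. Put $U=\Sigma\setminus\{P_1,\dots,P_N\}$. For
$\lambda\in\half\Z$, let $\F_\lambda$ be the space of meromorphic sections of
$S^{2\lambda}$ on $\Sigma$ that are holomorphic on $U$. From now on,
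$$
a,b\in\F_0\ \text{(functions)},\quad
\vp,\psi,\chi\in\F_{-1/2}\ \text{(half-densities)},\quad
X,Y\in\F_{-1}\ \text{(vector fields)}.
$$
We write the product of densities by juxtaposition. A product of nonzero densities is
nonzero. The sum of the $\F_\lambda$ is a Poisson algebra, with bracket
$$
\{u\,(dz)^\lambda,\,v\,(dz)^\mu\}=(\mu u'v-\lambda uv')\,(dz)^{\lambda+\mu+1}.
$$
Indeed, this is the canonical bracket $F_\xi G_z-F_zG_\xi$ of the cotangent bundle,
applied to $F=u(z)\xi^{-\lambda}$ and $G=v(z)\xi^{-\mu}$.
In particular, $\{X,a\}=X\,da$ and $\{\vp,a\}=\half\vp\,da$.

We take two facts from the theory of compact Riemann surfaces
\cite[Chapter~VI]{Mir}. First, any two meromorphic functions are algebraically
dependent. Second, one has \textit{interpolation}: an element of $\F_\lambda$ can be
given arbitrary Taylor polynomials at finitely many points of $U$. This follows from
$H^1(\Sigma,S^{2\lambda}(nP_1-E))=0$, which holds for any divisor $E$ once $n$ is large.

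\begin{lem}\label{curve}
(a) There are $e_1,e_2\in\F_{-1/2}$ and $f_1,f_2\in\F_{1/2}$ with $e_1f_1+e_2f_2=1$.

(b) Every derivation $\delta$ of $\F_0$ is $a\mapsto X\,da$ for a unique $X\in\F_{-1}$.
\end{lem}

\begin{proof}
(a) Take any $e_1\neq0$. By interpolation, choose $e_2,f_2$ so that $1-e_2f_2$ vanishes
at each zero of $e_1$ in $U$ to at least the same order. Put $f_1=(1-e_2f_2)/e_1$.

(b) Take a nonconstant $t\in\F_0$. The only candidate is the meromorphic vector field
$X=\delta(t)/dt$. The map $a\mapsto\delta(a)-X\,da$ is a derivation, with meromorphic
values, that kills $t$. Applying it to a polynomial relation $Q(t,a)=0$ of least degree
in $a$ shows that it kills every $a$. At any point of $U$, some $da$ is nonzero by
interpolation, so $X=\delta(a)/da$ is holomorphic there.
\end{proof}

\section{Geometric construction}\label{geom}

We recall the two superalgebras, and then construct the two isomorphisms.

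\subsection{Superalgebras of Krichever-Novikov type}

\begin{defn}[\cite{LMG}]
(i) $\LKN$ is the superspace $\F_{-1}\oplus\F_{-1/2}$ with the super-skewsymmetric bracket
$$
[X,Y]=\{X,Y\},\qquad [X,\vp]=\{X,\vp\},\qquad [\vp,\psi]=\half\vp\psi .
$$

(ii) $\JKN$ is the superspace $\F_0\oplus\F_{-1/2}$ with the supercommutative product
$$
a\circ b=ab,\qquad a\circ\vp=\half a\vp,\qquad \vp\circ\psi=\{\vp,\psi\}.
$$
In both cases the odd part is $\F_{-1/2}$.
\end{defn}

The Leibniz rule gives $\vp\circ(a\psi)=a\,(\vp\circ\psi)+\half\vp\psi\,da$.
The part of this equality that is symmetric in $\vp,\psi$ is
\begin{equation}\label{key}
\vp\circ(a\psi)+\psi\circ(a\vp)=\vp\,\psi\,da,
\end{equation}
and the skewsymmetric part is (LA2). Associativity of $\F_0$ and (LA1) are clear, and
(LA3) holds because the cyclic sum of $\vp(\psi\chi'-\psi'\chi)$ is zero.
So $\JKN$ is a Lie antialgebra.

\subsection{The two isomorphisms}

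\begin{lem}\label{rigid}
Let $D$ be a derivation of $\JKN$.

(a) If $D$ is even and $D(\F_0)=0$, then $D=0$.

(b) If $D$ is odd and $D(1)=0$, then $D=0$.
\end{lem}

\begin{proof}
(a) Fix a nonconstant $a$. Since $D(a)=0$, we have $D(a\vp)=aD(\vp)$. The product
$\vp\circ(a\vp)$ is a function, so by \eqref{key}
$$
0=D\big(\vp\circ(a\vp)\big)
=D(\vp)\circ(a\vp)+\vp\circ\big(aD(\vp)\big)
=\vp\,D(\vp)\,da .
$$
Hence $D(\vp)=0$ for every $\vp$.

(b) The map $D$ commutes with $x\mapsto1\circ x$, so it preserves the eigenspaces of this
operator. These are $\F_0$ and $\F_{-1/2}$, with eigenvalues $1$ and $\half$.
Being odd, $D$ also sends each of them into the other. Hence $D=0$.
\end{proof}

\begin{thm}[Leidwanger and Morier-Genoud]\label{main}
For all $\Sigma$, $S$ and $N\geq1$, there are isomorphisms of Lie superalgebras
$$
\text{(i)}\quad\LKN\cong\ovs(\JKN),\qquad\qquad
\text{(ii)}\quad\LKN\cong\Der(\JKN).
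$$
\end{thm}

\begin{proof}
(i) Define $m:\ovs(\JKN)\to\LKN$ by $m(\vp)=\vp$ and $m(\vp\odot\psi)=\half\vp\psi$;
this respects the relations among the symbols. With $e_k,f_k$ as in
Lemma~\ref{curve}(a), put $s(X)=2\sum_k e_k\odot(f_kX)$. Then $m(s(X))=X$. Since each
$f_k\vp$ is a function, it can be moved across $\odot$, so
$$
s\big(m(\vp\odot\psi)\big)=\sum_k e_k\odot(f_k\vp\,\psi)
=\sum_k(e_kf_k\vp)\odot\psi=\vp\odot\psi .
$$
Thus $m$ is bijective. It preserves the bracket of two odd elements by definition.
The squares $\vp\odot\vp$ span the even part, and for them \eqref{ovs} and the Leibniz
rule give
$$
\begin{aligned}
m\big([\vp\odot\vp,\psi]\big)&=\vp\,\{\vp,\psi\}=\{\half\vp^2,\psi\},\\
m\big([\vp\odot\vp,\psi\odot\psi]\big)&=\vp\psi\,\{\vp,\psi\}=\{\half\vp^2,\half\psi^2\}.
\end{aligned}
$$
So $m$ is an isomorphism.

\medskip
(ii) The Lie derivative $L_X=\{X,\cdot\,\}$ is a derivation of both operations of the
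Poisson algebra, hence an even derivation of $\JKN$. The map $R_\vp$ is an odd derivation
(Section~\ref{anti}).

Conversely, an even derivation $D$ agrees on $\F_0$ with a unique $L_X$, by
Lemma~\ref{curve}(b). An odd derivation $D$ agrees at $1$ with a unique $R_\vp$, the one
with $\vp=2D(1)$. Lemma~\ref{rigid}, applied to the difference, gives $D=L_X$ in the
first case and $D=R_\vp$ in the second. Therefore
$$
\LKN\longrightarrow\Der(\JKN),\qquad X+\vp\longmapsto L_X+\sqrt{-1}\,R_\vp
$$
is bijective. It preserves brackets because
$$
[L_X,L_Y]=L_{[X,Y]},\qquad
[L_X,R_\vp]=R_{[X,\vp]},\qquad
[R_\vp,R_\psi]=-L_{[\vp,\psi]} .
$$
The first equality is the Jacobi identity, and the second is the derivation rule for
$L_X$ on $x\circ\vp$. The two sides of the third are even derivations which, by
\eqref{key}, both send $a$ to $-\half\vp\psi\,da$. They are equal by
Lemma~\ref{rigid}(a).
\end{proof}

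\begin{rem}\label{torus}
When $(dz)^{-1/2}$ is a global generator of the $\F_0$-module $\F_{-1/2}$, one can take
$e_1=(dz)^{-1/2}$, $f_1=(dz)^{1/2}$ and $e_2=0$, and $s$ becomes the map written in
\cite{LMG}. A generator need not exist. Take $g=1$, $N=1$ and one of the three nontrivial
theta characteristics. By interpolation, a generator would have no zero in $U$, so its
divisor would be $nP_1$. But $n=\deg S^{-1}=0$, and $S$ would be trivial.
The proof above covers this case without change.
\end{rem}

\end{document}
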